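\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\rel}{\mathbb{R}}
\newcommand{\ring}{\mathcal{R}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{Undecidability of Zeros and Positivity\\ for D-Finite Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function is D-finite if it satisfies a linear differential equation with
polynomial coefficients. We study the problem of deciding, from such an
equation and initial values, all with rational data, whether the solution has
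a zero on $[0,\infty)$. For constant coefficients this is the Continuous Skolem
Problem. We prove that for polynomial coefficients it is undecidable, as are
positivity and ultimate positivity, already for one fixed monic equation over
$\intg[x]$. Hyperplane reachability is likewise undecidable for a fixed system
$\dot{\vec y}=(A+B/t)\vec y$ with rational matrices $A$ and $B$. These results
follow from a new form of Richardson's theorem: the existence of a real zero is
undecidable in the ring generated by $x$, $\sin x^n$ and $\cos x^n$. Earlier
one-variable versions, including that of Laczkovich, use nested sines, which
are not D-finite. The reduction is from Hilbert's tenth problem. It stores each
unknown in short integer sequences that satisfy a recurrence with a triple root
and lie very close to geometric progressions.
\end{abstract}

\section{Introduction}
A function $f$ is \textbf{D-finite}, or holonomic, if it satisfies a
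differential equation
\begin{align}
  \label{eq:ode}
  a_d(x)f^{(d)}(x)+\cdots+a_1(x)f'(x)+a_0(x)f(x)=0,
\end{align}
where the $a_i$ are polynomials and $a_d\ne0$. The class contains the
exponential, sine, Airy, Bessel and hypergeometric functions, as well as the
trajectories of linear dynamical systems whose matrix depends rationally on
time. It is effectively closed under sums and products, and identities between
its members can be verified automatically. This has made it a standard
representation of special functions in computer algebra;
see~\cite{stanley,kauers}.

Our subject is the passage from identities to inequalities. An instance
consists of an equation~\eqref{eq:ode} with $a_i\in\rat[x]$, where $a_d$ has no
zero in $[0,\infty)$, and rational numbers $f(0),\ldots,f^{(d-1)}(0)$. The
\textbf{Zero Problem} asks whether
\begin{align*}
  f(x)=0\quad\text{for some }x\ge0,
\end{align*}
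and the \textbf{Infinite Zeros Problem} whether there are infinitely many
such~$x$. The \textbf{Positivity Problem} asks whether $f(x)\ge0$ for all
$x\ge0$, and the \textbf{Ultimate Positivity Problem} whether this holds for
all sufficiently large~$x$.

\begin{example}
  \label{ex:clocks}
  The D-finite function
  \begin{align*}
    f(x)=(1+x^2)(2+\cos x+\cos x^3)-1
  \end{align*}
  has infinitely many zeros. It is positive at the multiples of $2\pi$. Now let
  $x_0$ be a large odd multiple of $\pi$. Increasing $x_0$ by at most
  $2\pi/(3x_0^2)$ brings us to a point where $\cos x^3=-1$. The slower
  oscillation has hardly moved: $1+\cos x=O(x_0^{-4})$. At this point
  $f(x)=-1+O(x_0^{-2})$.
\end{example}

Two lines of research border on these problems. When the $a_i$ are constant,
the Zero Problem is the Continuous Skolem Problem~\cite{bdjb,cow} with rational
data. It has hardness results but no known undecidability result. For
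elementary functions, on the other hand, the existence of a real zero is
undecidable, by work going back to Richardson~\cite{richardson,caviness,wang}.
The most economical version that we know is due to Laczkovich~\cite{lacz}, and
concerns the ring generated by
\begin{align*}
  x,\quad \sin x^n,\quad \sin(x\sin x^n)\qquad(n\ge1).
\end{align*}
The nested sines serve to extract many unknowns from one real variable. They
are entire functions of infinite order, and hence not D-finite. As far as we
know, it has remained open whether nesting can be avoided, and whether the four
problems above are decidable. We settle both questions.

\subsection{Contributions}
\begin{theorem}
  \label{thm:dfinite}
  The Zero, Infinite Zeros, Positivity and Ultimate Positivity Problems for
  D-finite functions are undecidable. This holds for one fixed
  equation~\eqref{eq:ode} with $a_d=1$ and all $a_i\in\intg[x]$, the input
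  being a tuple of integer initial values.
\end{theorem}

In the language of dynamical systems, the Zero Problem asks whether a
trajectory reaches a hyperplane. A very mild dependence on time is enough for
undecidability.

\begin{theorem}
  \label{thm:systems}
  In each of the following classes there is a fixed system, with a fixed
  rational hyperplane, for which it is undecidable whether the trajectory of a
  given rational initial point reaches the hyperplane:
  \begin{enumerate}
  \item[(i)] systems $\dot{\vec y}=(A+B/t)\,\vec y$ on $t\ge1$, where $A,B$ are
    rational matrices, $A^2=0$, and $B$ is triangular;
  \item[(ii)] direct sums of planar rotations on $t\ge0$, whose angular
    velocities lie in $\rat(t)$ and have no real pole.
  \end{enumerate}
\end{theorem}

For comparison, arbitrary systems $\dot{\vec y}=A\vec y$ give the Continuous
Skolem Problem. So do arbitrary systems $\dot{\vec y}=(B/t)\vec y$, by the
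substitution $t=e^s$.

Both theorems come from a version of Richardson's theorem without nesting.
Write
\begin{align*}
  \ring:=\intg[\,x,\ \sin x^n,\ \cos x^n\ :\ n\ge1\,]
\end{align*}
for the ring of real functions with these generators.

\begin{theorem}
  \label{thm:ring}
  For every recursively enumerable set $W\subseteq\nat$ there is a polynomial
  $F(w,x)$ in $w$, with coefficients in $\ring$, such that for all $w\in\nat$:
  \begin{enumerate}
  \item[(i)] if $w\notin W$, then $F(w,x)\ge1$ for all $x\in\rel$;
  \item[(ii)] if $w\in W$, then $F(w,\cdot)$ takes both positive and negative
    values on every interval $[T,\infty)$.
  \end{enumerate}
\end{theorem}

The dichotomy shows that undecidability does not come from tangential zeros or
from testing transcendental constants for equality. It also shows that the
positive instances of the Positivity Problem are not recursively enumerable. No
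sound and effective proof system can therefore establish all true inequalities
between D-finite functions.

The generator $x$ cannot be omitted from Theorem~\ref{thm:ring}. By Weyl's
equidistribution theorem, the curve $(x,x^2,\ldots,x^n)$ is dense modulo
$2\pi$. Whether a polynomial in the sines and cosines alone takes a negative
value is thus a question in the decidable first-order theory of the real field
(compare~\cite{lacz}).

\subsection{Theorem~\ref{thm:ring} Proof Overview}
We reduce from Hilbert's tenth problem, as in the proof by Karimov, Kelmendi, Ouaknine and Worrell~\cite{kkow}
that \emph{multiple} reachability is undecidable for discrete linear dynamical
systems. They store the unknowns of a Diophantine equation in a polynomial
sequence, using the fact that one recurrence with a repeated root generates all
polynomial sequences of a given degree. Several visits to a hyperplane then
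certify that the unknowns are integers. Both ingredients have analogues here. However, we
have only one initial point and one visit, so everything has to be read off a
single instant~$x$.

In place of several visits we use several polynomials $\phi_l\in\intg[x]$,
which we call \textbf{phases}. We require all of them to be close to multiples
$2\pi m_l$ of $2\pi$ at the same instant. Subtracting a truncated arcsine of
$\sin\phi_l(x)$ from $\phi_l(x)$ then recovers $2\pi m_l$ with very small
error. In this way a function without nested sines can evaluate a polynomial at
the lattice point $2\pi\vec m$.

The difficulty is to make $\vec m$ carry prescribed data. If we had the phases
$2\pi x$ and $2\pi x^2$, we could store an integer $a$ as $m_2-m_1^2$, by taking
$x=\sqrt{m_1^2+a}$. With integer phases, $\vec m$ lies near a curve that has
been scaled by $1/(2\pi)$, and this destroys inhomogeneous relations such as
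$m_2\approx m_1^2$. We therefore use the homogeneous form
\begin{align}
  \label{eq:G}
  G(m_0,\ldots,m_4):=m_0m_4-4m_1m_3+3m_2^2,
\end{align}
which vanishes on geometric progressions. The main step is
Lemma~\ref{lem:block}. It gives five phases in geometric progression for which
the nearby lattice point can be made to satisfy $G(\vec m)=3r^2$, for any
prescribed $r\in\nat$. That lattice point has the shape $m_j=p(j)\tau^j$, with
$\tau$ an integer and $p$ a quadratic polynomial. The leading coefficient of
$p$ stores~$r$. The other two coefficients do not affect $G$, and we use them
to approach the curve.

Copies of this block that run at very different speeds can be set one after
another, as in Example~\ref{ex:clocks}. One additional block is forced to have
$G(\vec m)=3$. It supplies the exact value of $12\pi^2$, with which we cancel
the factors of $\pi$ elsewhere.

\subsection{Example}
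Round the geometric progression $10^6\cdot1.002^j$, for $0\le j\le4$, to the
nearest integers:
\begin{align*}
  1000000,\ \ 1002000,\ \ 1004004,\ \ 1006012,\ \ 1008024.
\end{align*}
No term moves by more than $0.04$, yet the value of $G$ changes from $0$
to~$48$. The reason is that the rounded terms form the quadratic sequence
\begin{align*}
  10^6+2000\,j+4\tbinom j2 .
\end{align*}
Its second difference is $r=4$, and $48=3r^2$. Here $\tau=1$, and we chose the
first term and the ratio independently. In the proof both are determined by a
single real variable.

\subsection{Related Work}
The Continuous Skolem Problem was studied by Bell, Delvenne, Jungers and
Blondel~\cite{bdjb}, who proved that the associated nonnegativity problem is
NP-hard. Chonev, Ouaknine and Worrell~\cite{cow} showed that the problem on
bounded intervals is decidable subject to Schanuel's conjecture. They also
showed that an algorithm for the unbounded problem would compute the
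Diophantine approximation types of all real algebraic numbers. For procedures
that determine the sign of a polynomial in $x$, $\sin x$ and $\cos x$,
see~\cite{chenge}. For methods that prove inequalities between solutions of
recurrences, see~\cite{gerhold,ibrahim}.

Accounts of Richardson's theorem and its refinements can be found
in~\cite{poonen,lacz25}. From that tradition we borrow the use of a heavily
weighted trigonometric term to penalise distance from a lattice. The nested
intervals in Proposition~\ref{prop:blocks} follow the pattern of Mills's
construction of a prime-representing function~\cite{mills}. The form $G$ is the
classical quadratic invariant of a binary quartic~\cite{olver}.

For \emph{nonlinear} polynomial differential equations there are many
undecidability results, for instance on boundedness of the interval of
existence~\cite{graca} and, recently, on Lyapunov stability~\cite{korda}. In
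discrete time, J.~Bell~\cite{jbell} has shown that it is undecidable whether
the orbit of a variety under a fixed quadratic map meets a given variety. His
reduction, like that of~\cite{kkow}, takes the unknowns from a
positive-dimensional set of initial states. Our systems are linear, and their
initial state is a single rational point.

\section{Definitions and Basic Properties}
\label{sec:basic}
We put $\nat=\{0,1,2,\ldots\}$ and write $\norm\cdot$ for the maximum norm. By
the addition formulas, $\ring$ contains $\sin\phi$ and $\cos\phi$ for every
$\phi\in\intg[x]$ with $\phi(0)=0$. We regard $F\in\ring[w]$ as a family of
functions $F(w,\cdot)$ indexed by~$w$.

The next three propositions turn such a family into a family of initial
conditions for one differential equation. We will apply them to a single
fixed~$F$, so they need not be effective.

\begin{proposition}
  \label{prop:monic}
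  For every $F\in\ring[w]$ there is an equation~\eqref{eq:ode}, with $d\ge1$,
  $a_d=1$ and all $a_i\in\intg[x]$, that is satisfied by $F(w,\cdot)$ for
  all~$w$. The initial values of $F(w,\cdot)$ at $0$ are polynomials in $w$
  with integer coefficients.
\end{proposition}
\begin{proof}
  Write $F=\sum_{i=0}^eg_iw^i$. Let $\mathcal M$ be the $\intg[x]$-module
  spanned by the monomials of degree at most $D$ in the functions $\sin x^n$
  and $\cos x^n$, $n\le D$. Take $D$ so large that $\mathcal M$ contains
  every~$g_i$. The module $\mathcal M$ is finitely generated and closed under
  differentiation, and its elements take integer values at~$0$.

  Put $\vec g=(g_0,\ldots,g_e)$. As $\intg[x]$ is Noetherian, the submodules of
  $\mathcal M^{e+1}$ spanned by $\vec g,\vec g',\ldots,\vec g^{(j)}$ stabilise
  as $j$ grows. Hence $\vec g^{(d)}$, for some $d\ge1$, is a
  $\intg[x]$-combination of $\vec g,\ldots,\vec g^{(d-1)}$. The same relation
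  holds for each $g_i$, and so for each $F(w,\cdot)$. The initial values are
  $\sum_ig_i^{(j)}(0)w^i$.
\end{proof}

\begin{proposition}
  \label{prop:AB}
  For every $F\in\ring[w]$ there are rational matrices $A,B$, with $A^2=0$ and
  $B$ upper triangular, and a vector $\vec p(w)$ over $\intg[w]$, such that the
  solution of
  \begin{align*}
    \dot{\vec y}=(A+B/t)\,\vec y,\qquad \vec y(1)=\vec p(w),
  \end{align*}
  has first coordinate $F(w,t^{1/L}-1)$. Here $L$ is a positive integer
  independent of~$w$.
\end{proposition}
\begin{proof}
  Let $\vec z$ be the vector consisting of $F(w,\cdot)$ and its first $d-1$
  derivatives. By Proposition~\ref{prop:monic}, $\vec z'=C(x)\vec z$ for a
  matrix $C$ over $\intg[x]$ independent of~$w$. Put $u=x+1$ and write
  $C=\sum_{j=0}^{\delta}C_ju^j$. Let $L=2\delta+2$ and $t=u^L$, and define
  $\vec y_k=u^k\vec z$ for $0\le k<L$. Since $t\frac{d}{dt}=\frac
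  uL\frac{d}{du}$, we have
  \begin{align*}
    t\,\dot{\vec y}_k=\frac kL\,\vec y_k
    +\frac1L\sum_{j=0}^{\delta}C_j\,u^{k+1+j}\,\vec z .
  \end{align*}
  Let $n=k+1+j$, so that $k<n<2L$. The vector $u^n\vec z$ equals $\vec y_n$ if
  $n<L$, and $t\,\vec y_{n-L}$ otherwise. Thus $\vec y=(\vec y_0,\ldots,\vec
  y_{L-1})$ satisfies $t\dot{\vec y}=(B+tA)\vec y$, with $A,B$ rational and $B$
  upper triangular.

  If $n\ge L$, then $k>\delta$ and $n-L\le\delta$. So the nonzero blocks of $A$
  have row index above $\delta$ and column index at most $\delta$, which gives
  $A^2=0$. Finally, at $t=1$ each $\vec y_k$ equals $\vec z(0)$.
\end{proof}

\begin{proposition}
  \label{prop:rot}
  For every $F\in\ring[w]$ there is $D\in\nat$ such that
  \begin{align}
    \label{eq:rot}
    \frac{F(w,t)}{(1+t^2)^D}=\sum_{\nu}\big(a_\nu(w)\cos\theta_\nu(t)
    +b_\nu(w)\sin\theta_\nu(t)\big).
  \end{align}
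  The sum is finite, $a_\nu,b_\nu\in\rat[w]$, $\theta_\nu(0)=0$, and
  $\theta_\nu'\in\rat(t)$ has no real pole.
\end{proposition}
\begin{proof}
  With $\psi=2\arctan t$ we have $1/(1+t^2)=(1+\cos\psi)/2$ and
  $t/(1+t^2)=(\sin\psi)/2$. For large $D$, the left side of~\eqref{eq:rot} is
  therefore a polynomial over $\rat[w]$ in the sines and cosines of
  $\psi,t,t^2,\ldots$ Converting products into sums gives~\eqref{eq:rot}, where
  each $\theta_\nu$ is an integer combination of these angles.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dfinite} and~\ref{thm:systems} from
Theorem~\ref{thm:ring}]
  Fix a recursively enumerable set $W$ that is not recursive, and take $F$ from
  Theorem~\ref{thm:ring}. If $w\notin W$, then $F(w,\cdot)$ is strictly
  positive. If $w\in W$, then it is not ultimately positive, and it has
  infinitely many zeros in $[0,\infty)$. Theorem~\ref{thm:dfinite} now follows
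  from Proposition~\ref{prop:monic}, and Theorem~\ref{thm:systems}(i) from
  Proposition~\ref{prop:AB}.

  For Theorem~\ref{thm:systems}(ii), take one plane for each $\nu$
  in~\eqref{eq:rot}, with angular velocity $\theta_\nu'$ and initial point
  $(a_\nu(w),-b_\nu(w))$. The sum of the first coordinates in these planes is
  the right side of~\eqref{eq:rot}. The target is the hyperplane on which that
  sum vanishes.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:ring}.

\section{Hilbert's Tenth Problem and Quadratic Sequences}
\label{sec:h10}
Fix a recursively enumerable set $W\subseteq\nat$. In this section we express
membership in $W$ by a polynomial inequality at points whose coordinates are
multiples of~$2\pi$. First we compute the form~\eqref{eq:G} on the sequences
that will store the unknowns.

\begin{lemma}
  \label{lem:invariant}
  Let $\tau,z_0,z_1,r$ be integers, and put $z_2=r$ and $z_3=z_4=0$. Define
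  $\vec m\in\intg^5$ by
  \begin{align}
    \label{eq:m}
    m_j=\sum_{i=0}^j\binom ji\tau^{j-i}z_i,\qquad 0\le j\le4.
  \end{align}
  Then $G(\vec m)=3r^2$.
\end{lemma}
\begin{proof}
  On polynomials in $\xi,\eta$ of degree at most $4$ in each variable, define a
  linear functional by $\mu(\xi^i\eta^{k})=z_iz_{k}$. By~\eqref{eq:m}, it sends
  $(\tau+\xi)^j(\tau+\eta)^{k}$ to $m_jm_{k}$. Expand both sides of
  \begin{align*}
    \big((\tau+\xi)-(\tau+\eta)\big)^4=(\xi-\eta)^4
  \end{align*}
  by the binomial theorem and apply $\mu$. The result is $2G(\vec
  m)=2G(z_0,\ldots,z_4)=6r^2$.
\end{proof}

For $\tau\ne0$, the sequence~\eqref{eq:m} is $\tau^j$ times a polynomial in $j$
of degree at most two. It satisfies the recurrence with characteristic
polynomial $(T-\tau)^3$, whatever the values of $z_0$, $z_1$ and~$r$.

We use the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{mat} in the
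following form: there is $U\in\intg[w,a_1,\ldots,a_k]$ such that $w\in\nat$
belongs to $W$ if and only if $U(w,\vec a)=0$ for some $\vec a\in\intg^k$. The
next lemma adapts it to the values $3r^2$.

\begin{lemma}
  \label{lem:h10}
  There is $P\in\intg[w,u_1,\ldots,u_K]$ such that for all $w\in\nat$:
  \begin{enumerate}
  \item[(i)] if $w\notin W$, then $P(w,\cdot)$ has no zero in $\intg^K$;
  \item[(ii)] if $w\in W$, then $P(w,3r_1^2,\ldots,3r_K^2)=0$ for some
    $r_1,\ldots,r_K\in\nat$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $K=2k$. For $k$-tuples of variables $\vec u,\vec u'$, put
  \begin{align*}
    P(w,\vec u,\vec u')=\prod_{\vec b\in\{0,\ldots,11\}^k}
    U(w,\vec b+\vec u-\vec u').
  \end{align*}
  An integer zero of $P(w,\cdot)$ gives one of $U(w,\cdot)$, which proves~(i).
  For~(ii), every integer can be written as
  \begin{align*}
    b+12n=b+3\,|n+1|^2-3\,|n-1|^2
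  \end{align*}
  with $n\in\intg$ and $0\le b\le11$.
\end{proof}

Let $e\ge1$ be at least the total degree of $P$. Then
\begin{align*}
  H(w,u_0,\ldots,u_K):=
  u_0^{\,e}\,P\Big(w,\frac{3u_1}{u_0},\ldots,\frac{3u_K}{u_0}\Big)
\end{align*}
is a polynomial with integer coefficients. For a tuple $\vec v=(\vec
v_0,\ldots,\vec v_K)$ of blocks of five variables each, define
\begin{align*}
  \Phi(w,\vec v):={}&\big(G(\vec v_0)-118\big)^2\\
  &+H\big(w,G(\vec v_0),\ldots,G(\vec v_K)\big)^2 .
\end{align*}

\begin{lemma}
  \label{lem:gap}
  For all $w\in\nat$ the following hold, where $\vec m=(\vec m_0,\ldots,\vec
  m_K)$ ranges over $(\intg^5)^{K+1}$.
  \begin{enumerate}
  \item[(i)] If $w\notin W$, then $\Phi(w,2\pi\vec m)\ge3$ for all $\vec m$.
  \item[(ii)] If $w\in W$, then there are $r_0,\ldots,r_K\in\nat$ such that
    $\Phi(w,2\pi\vec m)\le1$ whenever $G(\vec m_i)=3r_i^2$ for all~$i$.
  \end{enumerate}
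\end{lemma}
\begin{proof}
  We have $G(2\pi\vec m_i)=4\pi^2G(\vec m_i)$ and $118<12\pi^2<119$. If the
  integer $G(\vec m_0)$ differs from $3$, then $|4\pi^2G(\vec m_0)-118|>38$,
  and so $\Phi(w,2\pi\vec m)\ge3$. If $G(\vec m_0)=3$, then
  \begin{align*}
    \Phi(w,2\pi\vec m)={}&(12\pi^2-118)^2\\
    &+(12\pi^2)^{2e}P\big(w,G(\vec m_1),\ldots,G(\vec m_K)\big)^2 .
  \end{align*}
  For $w\notin W$ the value of $P$ here is a nonzero integer, which proves~(i).
  For~(ii), take $r_0=1$ and take $r_1,\ldots,r_K$ from
  Lemma~\ref{lem:h10}(ii).
\end{proof}

\section{Encoding in One Real Variable}
\label{sec:one}
Two tasks remain. We have to find a polynomial curve that passes close to
points $2\pi\vec m$ as in Lemma~\ref{lem:gap}(ii). We then have to evaluate
$\Phi$ at these points with a function from $\ring[w]$.

\subsection{A Single Block}
Define
\begin{align*}
  X(s):=s^{24}+s^{19},\qquad \gamma(s):=X(s)\,(1,s,s^2,s^3,s^4).
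\end{align*}
The purpose of the second monomial in $X$ is to give $X'/X$ a large denominator
at integer arguments.

\begin{lemma}
  \label{lem:block}
  Let $c>0$ be real and let $r\in\nat$. For every sufficiently large integer
  $\tau$ there are an interval $I\subseteq[\tau,\tau+1]$ of length $\tau^{-29}$
  and a vector $\vec m\in\intg^5$ such that $G(\vec m)=3r^2$ and
  \begin{align*}
    \norm{c\,\gamma(s)-\vec m}=O(\tau^{-2})\qquad\text{for all }s\in I .
  \end{align*}
  The implied constant depends only on $c$ and $r$.
\end{lemma}
\begin{proof}
  All implied constants below depend only on $c$ and~$r$. For $y\ge0$ and
  $0\le i\le4$ put
  \begin{align*}
    Z_i(y):=c\,X(\tau+y)\,y^i .
  \end{align*}
  The coordinates of $c\,\gamma(\tau+y)$ are
  \begin{align}
    \label{eq:expand}
    c\,X(\tau+y)(\tau+y)^j=\sum_{i=0}^j\binom ji\tau^{j-i}Z_i(y).
  \end{align}
  In view of~\eqref{eq:m}, we look for $y$ and integers $z_0,z_1$ with
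  \begin{align}
    \label{eq:goal}
    \big(Z_0(y),\ldots,Z_4(y)\big)=(z_0,z_1,r,0,0)+O(\tau^{-6}).
  \end{align}

  \emph{The slope.} Let $q$ be the denominator, in lowest terms, of
  \begin{align*}
    \beta:=\frac{X'(\tau)}{X(\tau)}=\frac{24\tau^5+19}{\tau(\tau^5+1)} .
  \end{align*}
  The greatest common divisor of $24\tau^5+19$ with $\tau$ divides $19$, and
  its greatest common divisor with $\tau^5+1$ divides~$5$. Hence
  \begin{align}
    \label{eq:q}
    \tau^6/95\le q\le2\tau^6 .
  \end{align}

  \emph{Making $Z_1$ an integer.} Put $Y=cX(\tau)$, so that $c\tau^{24}\le
  Y\le2c\tau^{24}$, and put $n=\lceil\sqrt{rY}\,\rceil$. The function $Z_1$
  increases strictly from $0$ to infinity. So there are points $0\le
  y_0<\cdots<y_{q-1}$ with
  \begin{align*}
    Z_1(y_l)=n+l,\qquad 0\le l<q .
  \end{align*}
  Since $Z_1(y)\ge Yy$ and $n+q=O(\tau^{12})$, we have
  \begin{align}
    \label{eq:ysmall}
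    y_{q-1}=O(\tau^{-12}).
  \end{align}

  \emph{Bringing $Z_0$ close to an integer.} Let $b(y)=X'(\tau+y)/X(\tau+y)$.
  The rational function $X'/X$ and its derivative are bounded on $[1,\infty)$.
  For $0\le y\le y_{q-1}$ it follows from~\eqref{eq:ysmall} that
  \begin{align*}
    \frac{Z_0'(y)}{Z_1'(y)}=\frac{b(y)}{1+y\,b(y)}=\beta+O(\tau^{-12}).
  \end{align*}
  Now $Z_1(y_l)-Z_1(y_0)=l=O(\tau^6)$, so Cauchy's mean value theorem gives
  \begin{align*}
    Z_0(y_l)=Z_0(y_0)+l\beta+O(\tau^{-6}),\qquad 0\le l<q .
  \end{align*}
  As $l$ runs through this range, $l\beta$ runs through all multiples of $1/q$
  modulo~$1$. Choose $l$ such that $Z_0(y_0)+l\beta$ is within $1/q$ of an
  integer $z_0$. Put $y_*=y_l$ and $z_1=n+l$. By~\eqref{eq:q},
  \begin{align*}
    Z_0(y_*)=z_0+O(\tau^{-6}),\qquad Z_1(y_*)=z_1 .
  \end{align*}

  \emph{The other coordinates.} We have $z_1=\sqrt{rY}+O(\tau^6)$. The
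  boundedness of $X'/X$ and~\eqref{eq:ysmall} give
  $Z_0(y_*)=Y(1+O(\tau^{-12}))$. Since $Z_0Z_2=Z_1^2$, we obtain
  \begin{align*}
    Z_2(y_*)=\frac{rY+O(\tau^{18})}{Y\big(1+O(\tau^{-12})\big)}
    =r+O(\tau^{-6}).
  \end{align*}
  Consequently $Z_3(y_*)=y_*Z_2(y_*)$ and $Z_4(y_*)=y_*^2Z_2(y_*)$ are both
  $O(\tau^{-12})$. Thus~\eqref{eq:goal} holds at $y=y_*$.

  Define $\vec m$ by~\eqref{eq:m}. Then $G(\vec m)=3r^2$ by
  Lemma~\ref{lem:invariant}. At $s_*=\tau+y_*$, equations~\eqref{eq:expand}
  and~\eqref{eq:goal} give
  \begin{align*}
    \norm{c\,\gamma(s_*)-\vec m}=O(\tau^4\cdot\tau^{-6})=O(\tau^{-2}).
  \end{align*}
  Take $I=[s_*,s_*+\tau^{-29}]$, which lies in $[\tau,\tau+1]$ for
  large~$\tau$. The coordinates of $\gamma$ have degree at most $28$, so
  $\norm{\gamma'}=O(\tau^{27})$ on~$I$. The estimate therefore extends to all
  of~$I$.
\end{proof}

The lemma uses no arithmetic property of~$c$. We apply it with $c=1/(2\pi)$.

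\subsection{Several Blocks}
Our phases are the $5(K+1)$ coordinates of
\begin{align*}
  \phi(x):=\big(\gamma(x),\ \gamma(x^{30}),\ \gamma(x^{30^2}),\ \ldots,\
  \gamma(x^{30^K})\big).
\end{align*}
They are nonconstant integer polynomials that vanish at~$0$.

\begin{proposition}
  \label{prop:blocks}
  Let $r_0,\ldots,r_K\in\nat$. There are arbitrarily large real $x$ for which
  some $\vec m=(\vec m_0,\ldots,\vec m_K)\in(\intg^5)^{K+1}$ satisfies
  \begin{align*}
    \norm{\phi(x)-2\pi\vec m}\le1/x
  \end{align*}
  and $G(\vec m_i)=3r_i^2$ for $0\le i\le K$.
\end{proposition}
\begin{proof}
  Let $\tau_0$ be a large integer. We define integers $\tau_i\ge\tau_0$,
  intervals $I_i$ and vectors $\vec m_i$ inductively. Given $\tau_i$, obtain
  $I_i\subseteq[\tau_i,\tau_i+1]$ and $\vec m_i$ from Lemma~\ref{lem:block},
  with $c=1/(2\pi)$ and $r=r_i$. The image of $I_i$ under $s\mapsto s^{30}$ is
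  an interval of length at least
  \begin{align*}
    30\,\tau_i^{29}\cdot\tau_i^{-29}=30 .
  \end{align*}
  It therefore contains $[\tau_{i+1},\tau_{i+1}+1]$ for some integer
  $\tau_{i+1}\ge\tau_i$.

  Choose $x>0$ with $x^{30^K}\in I_K$. By downward induction, $x^{30^i}\in I_i$
  for all~$i$. Hence $\tau_0\le x\le\tau_0+1$ and $\norm{\phi(x)-2\pi\vec
  m}=O(\tau_0^{-2})$, with a constant depending only on $r_0,\ldots,r_K$. This
  is at most $1/x$ once $\tau_0$ is large enough.
\end{proof}

\subsection{Reading Off the Lattice Point}
Write $\phi_1,\ldots,\phi_n$ for the coordinates of $\phi$, where $n=5(K+1)$.
For real $x$ choose $\vec m(x)\in\intg^n$ such that
\begin{align*}
  \phi_l(x)=2\pi m_l(x)+\varepsilon_l(x),\qquad |\varepsilon_l(x)|\le\pi .
\end{align*}
For $N\ge1$ we measure the distance from $\phi(x)$ to the lattice by
\begin{align*}
  E_N(x):=\sum_{l=1}^n\big(1-\cos\phi_l(x)\big)^N\in\ring .
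\end{align*}

\begin{lemma}
  \label{lem:read}
  There are positive integers $M,C,D$ and a function $g$ with $Dg\in\ring[w]$
  such that, for all real $w$ and $x$,
  \begin{align*}
    \big|g(w,x)-\Phi(w,2\pi\vec m(x))\big|\le\Delta(w,x),
  \end{align*}
  where $\Delta(w,x):=C\,(2+w^2+x^2)^M\,E_{M+1}(x)$.
\end{lemma}
\begin{proof}
  Let $Q_x$ be the box of all $\vec v\in\rel^n$ with $\norm{\vec
  v-\phi(x)}\le\pi$. On $Q_x$, the sum $\sum_l|\partial\Phi/\partial v_l|$ is
  bounded by a polynomial in $|w|$ and $|x|$. Hence there is $M\ge1$ such that
  \begin{align}
    \label{eq:lip}
    |\Phi(w,\vec v)-\Phi(w,\vec v')|\le(2+w^2+x^2)^M\norm{\vec v-\vec v'}
  \end{align}
  for all real $w,x$ and all $\vec v,\vec v'\in Q_x$.

  Put $N=M+1$, and let $S\in\rat[u]$ be the Taylor polynomial of order $2N$ of
  $\arcsin u$ at~$0$. The Taylor coefficients of the arcsine are nonnegative,
  so $|S(u)|\le\pi/2$ for $|u|\le1$. As $\varepsilon\to0$ we have
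  $\varepsilon-S(\sin\varepsilon)=O(|\varepsilon|^{2N+1})$. On $[-\pi,\pi]$ the
  function $1-\cos\varepsilon$ vanishes only at $0$, where it has a double
  zero. So there is a positive integer $C$ with
  \begin{align}
    \label{eq:arcsin}
    |\varepsilon-S(\sin\varepsilon)|\le C(1-\cos\varepsilon)^N,
    \qquad|\varepsilon|\le\pi .
  \end{align}

  Define $v_l(x)=\phi_l(x)-S(\sin\phi_l(x))$ and $g(w,x)=\Phi(w,\vec v(x))$.
  Clearing denominators gives $Dg\in\ring[w]$ for some positive integer~$D$.
  Both $\vec v(x)$ and $2\pi\vec m(x)$ lie in $Q_x$, and
  \begin{align*}
    v_l(x)-2\pi m_l(x)=\varepsilon_l(x)-S(\sin\varepsilon_l(x)).
  \end{align*}
  By~\eqref{eq:arcsin}, $\norm{\vec v(x)-2\pi\vec m(x)}\le C E_N(x)$. The lemma
  now follows from~\eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
  In the notation of Lemma~\ref{lem:read}, put
  \begin{align*}
    f:=g+2\Delta-2,\qquad F:=Df\in\ring[w].
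  \end{align*}
  Abbreviate $\Phi(w,2\pi\vec m(x))$ to $\Phi^*$. For all real $w$ and $x$ we
  have
  \begin{align}
    \label{eq:sandwich}
    \Phi^*+\Delta-2\ \le\ f\ \le\ \Phi^*+3\Delta-2,
  \end{align}
  and both $\Phi^*$ and $\Delta$ are nonnegative.

  Suppose that $w\in\nat\setminus W$. Lemma~\ref{lem:gap}(i) gives
  $\Phi^*\ge3$ for all~$x$. By~\eqref{eq:sandwich}, $f\ge1$ and hence $F\ge1$.

  Suppose that $w\in W$. There are arbitrarily large $x$ with
  $\cos\phi_1(x)=-1$. At such points $\Delta\ge4$, so $f>0$. To find negative
  values, take $r_0,\ldots,r_K$ from Lemma~\ref{lem:gap}(ii), and let $x>1$ and
  $\vec m$ be as in Proposition~\ref{prop:blocks}. Then $\vec m(x)=\vec m$, so
  $\Phi^*\le1$. Moreover $1-\cos\phi_l(x)\le x^{-2}$ for every~$l$, whence
  \begin{align*}
    \Delta(w,x)\le C\,n\,(2+w^2+x^2)^M\,x^{-2M-2}.
  \end{align*}
  For fixed $w$ the right side tends to $0$ as $x\to\infty$.
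  By~\eqref{eq:sandwich}, $f(w,x)<0$ at all sufficiently large points $x$
  supplied by Proposition~\ref{prop:blocks}.
\end{proof}

We end with the limits of the method. It needs phases of high degree, both
within a block and to separate the blocks. An equation with constant
coefficients offers only linear phases, so our argument does not settle the
Continuous Skolem Problem itself. We also use cosines, to distinguish even from
odd multiples of $\pi$, and we do not know whether Theorem~\ref{thm:ring} holds
for the ring generated by $x$ and the functions $\sin x^n$ alone. Finally, we
have made no attempt to keep the order of the equation in
Theorem~\ref{thm:dfinite} small.

\end{document}
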